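\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sph}{\widehat{\mathbb C}}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

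\title[A stochastically unstable rational map]{Stochastic instability for non-uniformly expanding rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a hyperbolic absolutely continuous invariant measure of a rational map need not be stochastically stable. We construct a quadratic rational map whose Julia set is the whole sphere, and which preserves an ergodic probability measure equivalent to area with positive Lyapunov exponent. Along a sequence of noise levels, its stationary measures converge to the Dirac mass at a repelling fixed point. The same map and the same sequence work for every centred non-degenerate perturbation by M\"obius transformations. We apply the result to additive noise and to random rotations of the sphere. In the second case the positivity of the Lyapunov exponent is also lost in the limit.
\end{abstract}

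\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

A chaotic system is described through the statistics of its typical orbits, which are recorded by its physical measure. Such a description is only useful if it survives the small errors present in any experiment or computation. When a small random error is made at each iteration, the statistics are given by a stationary measure. The system is called \emph{stochastically stable} if these measures approach the physical measure as the size of the errors goes to zero. This property has a central place in the programme of Palis \cite{Pa00}.

Stochastic stability holds for uniformly hyperbolic systems \cite{Ki88,Y86}. For interval maps it was proved under decreasingly restrictive conditions on the critical orbits in \cite{KK86,Ts92,BY92,BV96}, and then by Shen \cite{Sh13} under a summability condition. See \cite{BeV06} for H\'enon-like attractors and \cite{Ji} for some singular physical measures. For non-uniformly expanding maps in any dimension, weak and strong stability were obtained in \cite{AA03} and \cite{AVi13}, under the assumption that random orbits also expand, with uniform tails. Instability has been observed for piecewise expanding maps with periodic turning points and for noise designed to act against the dynamics \cite{BK97}, and for perturbations that turn a neutral fixed point into a sink \cite{AT05}. Shen and van Strien \cite{SS14} asked whether the physical measure of a smooth interval map can be stochastically unstable; see also the introduction of \cite{Ji}.

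Here we treat the corresponding problem in holomorphic dynamics. Forn{\ae}ss and Sibony \cite{FS91} studied small random perturbations of rational maps and, in the absence of attracting cycles, proved an ergodic theorem at each fixed noise level. Suppose that a rational map has an invariant probability measure equivalent to area, with positive Lyapunov exponent. Must the stationary measures converge to it? There are reasons to expect so. Every open set is eventually mapped onto the whole sphere, so the noise cannot create an absorbing region. Moreover, by the mean value property, rotationally symmetric noise does not displace a holomorphic map on average. Theorem~\ref{thA} shows that the answer is nevertheless negative, already in degree two. We know of no earlier example of this among rational maps.

The idea is the following. Near an almost parabolic cycle, orbits cross a narrow gate in a long time $T$. Almost all the deterministic mass crosses along a thin band, and leaves after a bounded number of crossings. A centred noise pushes it off the band, onto orbits that circle one of the two neighbouring repelling points and return to the gate again and again. We arrange for the mass entering the gate to be much smaller than $1/T$, but much larger than the inverse of the time spent there by random orbits.

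This recirculation is a discrete relative of the noise-induced stabilization of complex polynomial flows studied by Herzog and Mattingly \cite{HM15}. Constructing parameters through a sequence of almost saddle-node returns goes back to Hofbauer and Keller \cite{HK90}, and the coordinate we use in the gate is the standard model in parabolic implosion \cite{Do94}. We obtain $L^1$ convergence of densities from equicontinuity together with a uniform bound on the time spent away from a base, following the scheme of \cite{AV02,AVi13}. We exclude loss of mass by comparing entropy with the Lyapunov exponent, in the spirit of \cite{Ts92,DT23}.

\subsubsection*{Overview}
The rest of this Introduction contains the definitions and the main theorem. In Section~\ref{se.invariant} we state Theorem~\ref{th.induced}, which provides parameters with an almost parabolic return, and deduce that their invariant densities converge. In Section~\ref{se.instability} we show that their stationary measures collapse, and prove Theorem~\ref{thA}. The proof of Theorem~\ref{th.induced} is given in Section~\ref{se.induced}. Section~\ref{se.applications} treats two concrete kinds of noise.

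\subsection{A family of rational maps}
Let $m$ be the normalized spherical area on $\sph$, and let $\|Df\|$ denote the spherical derivative. We write $\area$ for Euclidean area. For $0<a<2$ let
\[
f_a(z)=1-\frac{a}{z^2}.
\]
The critical points are $0$ and $\infty$, and $0\mapsto\infty\mapsto1$. So the postcritical set
\[
P(a)=\overline{\{f_a^j(0):j\ge1\}}
\]
lies in $\RR\cup\{\infty\}$. There is a unique negative fixed point $p=p(a)$, given by $a=p^2(1-p)$. Its multiplier is $\rho=\rho(a)=2/p-2<-2$.

\begin{Definition}
Let $\cm$ be the set of $a_0\in(0,2)$ such that, for some $N$, the function $a\mapsto f_a^N(0)-p(a)$ vanishes at $a_0$ and changes sign there.
\end{Definition}

The set $\cm$ is not empty. Indeed $f_a^3(0)=1-a$ crosses $-p(a)$ as $a$ goes from $0$ to $2$, and $f_a(-p)=p$.

\subsection{Random perturbations}
Holomorphic vector fields on $\sph$ have the form $X(z)=x_0+x_1z+x_2z^2$. We put $\|X\|=\max|x_i|$ and denote by $e^X$ the time-one map of $X$, which is a M\"obius transformation.

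\begin{Definition}
Let $\cn(K,\ep)$ be the set of probability measures $\theta$ on such vector fields satisfying:
\begin{itemize}
\item[(N1)] $\|X\|\le\ep$ for $\theta$ almost every $X$;
\item[(N2)] $\int X\,d\theta=0$;
\item[(N3)] if $|y|\le4$, the law of $e^X(y)$ is at least $(K\ep^2)^{-1}\area$ on the disc $B(y,\ep/K)$.
\end{itemize}
A \emph{centred random perturbation} is a family $(\theta_\ep)_\ep$ such that $\theta_\ep\in\cn(K,\ep)$ for some $K\geq 1$ and all small $\ep>0$.
\end{Definition}

An \emph{$\ep$-orbit} of $f$ is a sequence $z_j=e^{X_j}(f(z_{j-1}))$ with $\|X_j\|\le\ep$. Choosing the $X_j$ independently with law $\theta$ defines a Markov chain. Its invariant probability measures are the \emph{stationary measures} of $(f,\theta)$, and at least one exists by compactness.

\subsection{Stochastic instability}

\begin{maintheorem}\label{thA}
There are $a\in(0,2)$ and a sequence $\ep_k\to0$ such that $f=f_a$ has the following properties.
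\begin{enumerate}
\item[1.] The Julia set of $f$ is $\sph$, and $f$ has an ergodic invariant probability measure $\mu_f$ equivalent to $m$, with
\[
0<\int\log\|Df\|\,d\mu_f<\infty .
\]
\item[2.] For every centred random perturbation $(\theta_\ep)_\ep$ and every choice of stationary measures $\mu_{\ep_k}$ of $(f,\theta_{\ep_k})$,
\[
\mu_{\ep_k}\longrightarrow\delta_{p(a)}\quad\text{in the weak$^*$ topology.}
\]
\end{enumerate}
Every point of $\cm$ is a limit of such parameters $a$.
\end{maintheorem}

By the first item, $\mu_f$ describes the statistics of almost every orbit, and almost every orbit has positive exponent and recurs slowly to the critical points. Thus $f$ is a transitive non-uniformly expanding map. By the second item it is not stochastically stable, even in the weak sense. The theorem concerns one sequence of noise levels. We do not determine the behaviour of $\mu_\ep$ between these levels.

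\section{Invariant measures}\label{se.invariant}

In this section we collect the properties of the absolutely continuous invariant measures, state the inducing theorem, and prove convergence of the densities.

\subsection{Generalities on densities}
Besides Koebe's theorems and the classification of Fatou components, we use two known results on a rational map $f$ of degree at least two.
\begin{itemize}
\item[(F1)] If all critical points of $f$ are eventually mapped to repelling cycles, then the Julia set is $\sph$ and $f$ has an invariant probability measure absolutely continuous with respect to $m$; see \cite{GPS90,PR07}.
\item[(F2)] Either the Julia set is $\sph$ and $m$ is ergodic, or the orbit of almost every point of the Julia set converges to the postcritical set; see \cite{Ly83} and \cite[Theorem~3.9]{Mc94}.
\end{itemize}
For $a\in\cm$ only countably many orbits converge to $P(a)$. Hence $f_a$ has a unique absolutely continuous invariant probability measure $\mu_a$, and it is the weak$^*$ limit of the averages of $(f_a^j)_*m$. Let $h_a$ be its density with respect to $\area$.

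\begin{Lemma}\label{le.harnack}
For $a\in\cm$, the density $h_a$ is positive on $\CC\setminus P(a)$, and
\[
|\nabla\log h_a(z)|\le \frac{24}{\dist(z,P(a))}.
\]
If $\gamma$ is univalent on a disc $D$, with values in $\CC\setminus P(a)$, then the logarithm of $|\gamma'|^2\,h_a\circ\gamma$ has gradient at most $104/\dist(z,\partial D)$.
\end{Lemma}

\begin{proof}
Let $d=\dist(z,P(a))$ and $j\ge1$. Every inverse branch $\gamma$ of $f_a^j$ on $B(z,d)$ is univalent and omits $0$ and $\infty$. By Koebe's theorems, $|\gamma''/\gamma'|\le4/d$ and $|\gamma'/\gamma|\le4/d$ at $z$. So the logarithm of $|\gamma'|^2(1+|\gamma|^2)^{-2}$ has gradient at most $24/d$ at $z$. The density of $(f_a^j)_*m$ is a sum of such functions, divided by $\pi$. The bound passes to sums and to limits, and gives positivity because $\CC\setminus P(a)$ is connected. The last assertion follows from the first and from $\dist(\gamma(z),P(a))\ge|\gamma'(z)|\dist(z,\partial D)/4$.
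\end{proof}

The two preimages of a point under $f_a$ are opposite to each other. Given a probability measure $\nu$, let $\nu^-$ be its image under $z\mapsto-z$, and put
\[
\pi_\nu=\frac{d\nu}{d(\nu+\nu^-)},\qquad
H(\nu)=-\int\log\pi_\nu\,d\nu\in[0,\log2],\qquad
\chi_a(\nu)=\int\log\|Df_a\|\,d\nu .
\]

\begin{Lemma}\label{le.entropy}
The function $H$ is upper semicontinuous in the weak$^*$ topology. If $\nu$ is $f_a$-invariant and equivalent to $m$, then $2\chi_a(\nu)=H(\nu)>0$.
\end{Lemma}

\begin{proof}
Let $\varphi:\sph\to(0,1)$ be continuous, with $\varphi(z)+\varphi(-z)=1$. Then
\[
-\int\log\varphi\,d\nu=-\frac12\int\big(\pi_\nu\log\varphi+(1-\pi_\nu)\log(1-\varphi)\big)\,d(\nu+\nu^-)\ge H(\nu).
\]
Approximating truncations of $\pi_\nu$ by such functions shows that $H(\nu)$ is the infimum of the left hand side over $\varphi$. So $H$ is an infimum of continuous functions.

Now let $\nu=h\,m$ be invariant, with $h>0$. Then $h(f_a(z))\|Df_a(z)\|^2=h(z)+h(-z)$, that is,
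\[
\log h\circ f_a-\log h=-\log\pi_\nu-2\log\|Df_a\|.
\]
The right hand side is bounded from below. The Birkhoff averages of the left hand side tend to zero in measure. By the ergodic theorem both sides are integrable, with integral zero. Finally $H(\nu)>0$ because $0<\pi_\nu<1$ almost everywhere.
\end{proof}

\subsection{Almost parabolic inducing}
Let $\Omega=\CC\setminus[1,\infty)$. The inverse branch $g_a(z)=-\sqrt{a/(1-z)}$ of $f_a$ maps $\Omega$ univalently onto the left half-plane and fixes $p$. By the Schwarz lemma all its orbits converge to $p$. Fix $a_0\in\cm$, with its integer $N$, and put
\[
\Sigma=\{f_{a_0}^j(0):0\le j\le N\}\cup\{g_{a_0}^j(0):j\ge1\}.
\]
This is a countable compact forward invariant set, in which $0$ is isolated. All its points are eventually mapped to $p(a_0)$.

\begin{Theorem}\label{th.induced}
For all large $n$ of a suitable parity there are a compact interval $J_n$, a parameter $a_n\in\cm$ in the interior of $J_n$, a number $\ep_n>0$ and a disc $E_n$ centred at $0$, such that
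\[
J_n\to\{a_0\},\qquad \ep_n\to0,\qquad \log(1/\ep_n)=O(n),\qquad \diam E_n\to0 .
\]
Moreover, the following hold for every neighbourhood $W$ of $\Sigma$.
\begin{enumerate}
\item $P(a_n)\subset W$ for large $n$.
\item $\displaystyle\lim_{r\to0}\,\limsup_{n\to\infty}\int_{|z|<r}\log\frac1{|z|}\,d\mu_{a_n}=0$.
\item For large $n$ and $a\in J_n$, every $\ep_n$-orbit of $f_a$ starting at $0$ stays in $W$ up to time $n^2$.
\item Fix $K$. Let $t_n$ be the infimum of the expected exit time from $W$ of the Markov chain of $(f_a,\theta)$, over all $a\in J_n$, $\theta\in\cn(K,\ep_n)$ and starting points in $E_n$. Then $t_n\area(E_n)\to\infty$.
\end{enumerate}
\end{Theorem}

The proof is given in Section~\ref{se.induced}. From now on $C$ and $c$ denote positive constants. They may depend on $a_0$, on $K$ and on auxiliary sets that have been fixed, but not on $n$, $a\in J_n$ or $\theta\in\cn(K,\ep_n)$.

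\subsection{Convergence of the densities}

\begin{Proposition}\label{pr.densities}
The densities $h_{a_n}$ converge to $h_{a_0}$ in $L^1$.
\end{Proposition}

\begin{proof}
By item (1) and Lemma~\ref{le.harnack}, the $h_{a_n}$ are uniformly bounded and equicontinuous on each compact subset of $\CC\setminus\Sigma$, for large $n$. Pass to a subsequence along which they converge there, and along which $\mu_{a_n}\to\nu$. The measure $\nu$ is $f_{a_0}$-invariant, and absolutely continuous outside $\Sigma$. Its atomic and absolutely continuous parts are invariant, so
\[
\nu=(1-\alpha)\mu_{a_0}+\alpha\,\delta_{p(a_0)}\quad\text{for some }0\le\alpha\le1 .
\]
We have $\log\|Df_a(z)\|=-\big|\log|z|\big|+O(1)$ near $0$ and near $\infty$. Since $0$ is the only preimage of $\infty$, invariance and item (2) show that these functions are uniformly integrable with respect to the $\mu_{a_n}$ as $n\to\infty$. Hence
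\[
\chi_{a_n}(\mu_{a_n})\longrightarrow(1-\alpha)\chi_{a_0}(\mu_{a_0})+\alpha\log|\rho(a_0)| .
\]
On the other hand, Lemma~\ref{le.entropy} gives
\[
\limsup 2\chi_{a_n}(\mu_{a_n})\le H(\nu)=(1-\alpha)H(\mu_{a_0})=2(1-\alpha)\chi_{a_0}(\mu_{a_0}).
\]
Therefore $\alpha=0$. So $h_{a_n}\to h_{a_0}$ almost everywhere along the subsequence, and in $L^1$ by Scheff\'e's lemma. As the limit does not depend on the subsequence, the whole sequence converges.
\end{proof}

\section{Stochastic instability}\label{se.instability}

We first show that a stationary measure giving definite mass to a disc away from $\Sigma$ dominates a multiple of area there. It would then feed the disc $E_n$ at a rate that is incompatible with item (4) of Theorem~\ref{th.induced}.

\subsection{Lower bounds for stationary measures}

\begin{Lemma}\label{le.lower}
Let $\Delta=B(y,r)$, where the closure of $B(y,4r)$ is contained in $B(0,3)\setminus\Sigma$. Given $K$ and $\eta>0$, there is $c>0$ such that the following holds for large $n$. If $a\in J_n$, $\theta\in\cn(K,\ep_n)$, and $\mu$ is a stationary measure of $(f_a,\theta)$ with $\mu(B(y,r/2))\ge\eta$, then $\mu\ge c\area$ on $\Delta$.
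\end{Lemma}

\begin{proof}
Write $\ep=\ep_n$. By a \emph{composition} we mean a composition of fewer than $n^2$ maps $e^{X}\circ f_a$ with $\|X\|\le\ep$. Its critical points include $0$ and $\infty=f_a(0)$, and its critical values lie on $\ep$-orbits of $0$. By item (3) they avoid $B(y,4r)$. So all its inverse branches on $B(y,4r)$ are univalent, with values in $\CC$, and have uniformly bounded distortion on $\Delta$.

\smallskip
\noindent\emph{Contraction.} The preimages of $0$ under $f_{a_0}$ are dense. Choose $L$ such that every disc of radius $r/4$ centred in $\overline\Delta$ contains a critical point of $f_{a_0}^L$. For large $n$, by Hurwitz's theorem, every disc of radius $3r/8$ centred in $\Delta$ contains a critical point of every composition of length at least $L$. If $\gamma$ is an inverse branch of such a composition, then
\begin{equation}\label{eq.contract}
x\in\Delta,\ \gamma(x)\in\Delta\quad\Longrightarrow\quad|\gamma'(x)|\le1/2 .
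\end{equation}
Otherwise, by Koebe's theorem, $\gamma(B(x,3r))$ would contain $B(\gamma(x),3r/8)$, and the composition would be injective on that disc.

\smallskip
\noindent\emph{Good times.} Let $(z_j)_{j\in\ZZ}$ be the stationary chain with marginal $\mu$, and let $y_j=f_a(z_{j-1})$. When $|y_j|\le4$, condition (N3) allows us to \emph{mark} the time $j$, using additional independent randomness, as follows: given the past, the law of $z_j$ restricted to the event that $j$ is marked is $(K\ep^2)^{-1}\area$ on $B(y_j,\ep/K)$. Call $j$ \emph{good} if it is marked, $|z_j-y_j|\le\ep/(2K)$ and $z_j\in\Delta$. Since $\PP(y_j\in B(y,3r/4))\ge\eta$ for large $n$, each time is good with probability at least $\beta=\pi\eta/(4K^3)$.

Choose $\ell=O(n)$ such that every inverse branch $\gamma$ with $|\gamma'|\le2^{-\ell}$ at some point of $\Delta$ satisfies $\diam\gamma(\Delta)\le\ep/(2K)$. Let $k_1=\lceil2\ell L/\beta\rceil$, so that $k_1<n^2$ for large $n$. Let $V$ be the number of good times in $[1,k_1]$. There are at least $(V-\ell L)_+^2/2$ pairs of good times $i<j$ in $[1,k_1]$ with at least $\ell L$ good times in $(i,j]$. By Jensen's inequality their expected number is at least $(\beta k_1)^2/8$. By stationarity there is $k\le k_1$ for which the event
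\[
\mathcal G=\{\text{$0$ and $k$ are good, and $(0,k]$ contains at least $\ell L$ good times}\}
\]
has probability at least $\beta^2/8$.

\smallskip
\noindent\emph{Comparison with area.} Let $\Gamma$ be the set of inverse branches $\gamma$ of the composition from time $0$ to time $k$ such that $\gamma(\Delta)\subset B(y_0,\ep/K)$. We take $\Gamma=\emptyset$ if $|y_0|>4$. This set depends only on $y_0,X_1,\dots,X_k$.

On $\mathcal G$, cut $(0,k]$ at good times into $\ell$ blocks of length at least $L$. By \eqref{eq.contract}, the branch $\gamma$ taking $z_k$ to $z_0$ has $|\gamma'(z_k)|\le2^{-\ell}$, so it belongs to $\Gamma$. Hence, for every Borel set $A\subset\Delta$,
\[
\mu(A)\ge\EE\sum_{\gamma\in\Gamma}\frac{\area\gamma(A)}{K\ep^2}
\ge c\area(A)\,\EE\sum_{\gamma\in\Gamma}\frac{\area\gamma(\Delta)}{K\ep^2}
\ge c\area(A)\,\PP(\mathcal G).\qedhere
\]
\end{proof}

\subsection{Collapse of the stationary measures}
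Fix a metric $d_*$ for the weak$^*$ topology on probability measures.

\begin{Proposition}\label{pr.collapse}
Fix $K$. Then $d_*(\mu,\delta_{p(a_0)})\to0$ as $n\to\infty$, uniformly over $a\in J_n$, $\theta\in\cn(K,\ep_n)$ and stationary measures $\mu$ of $(f_a,\theta)$.
\end{Proposition}

\begin{proof}
Otherwise some sequence of such measures converges to $\nu\ne\delta_{p(a_0)}$. The measure $\nu$ is $f_{a_0}$-invariant, so it gives no mass to $\Sigma\setminus\{p(a_0)\}$. Since $f_{a_0}$ maps $\{|z|\ge2\}$ into $B(1,1/2)$, we get $\nu(B(0,3)\setminus\Sigma)>0$. By Lemma~\ref{le.lower} there is a disc $\Delta$, with closure disjoint from $\Sigma$, such that $\mu\ge c\area$ on $\Delta$ along the sequence.

Choose $y'\in\Delta$ whose $f_{a_0}$-orbit hits $0$, and let $L'\geq 1$ be the first hitting time. Then $y'$ is not a critical point of $f_{a_0}^{L'}$. For large $n$, every composition of length $L'$ maps a fixed small disc around $y'$ over a fixed neighbourhood of $0$, with bounded derivative. So the stationary chain satisfies
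\[
\PP(z_0\in\Delta,\ z_{L'}\in E_n)\ge c\area(E_n).
\]
For $k\ge0$ let $A_k$ be the event that $z_{-k-L'}\in\Delta$ and none of $z_{-k},\dots,z_0$ belongs to $\overline\Delta$. At most $L'$ of these events occur simultaneously. Take $W=\sph\setminus\overline\Delta$ in item (4). Stationarity and the Markov property give
\[
L'\ge\sum_{k\ge0}\PP(A_k)\ge c\area(E_n)\,t_n ,
\]
and the right hand side tends to infinity. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thA}}
Take any $b_0\in\cm$ and any compact interval $I_0\subset(0,2)$ with $b_0$ in its interior. Suppose that $b_{k-1}\in\cm$ lies in the interior of $I_{k-1}$. Apply Propositions~\ref{pr.densities} and~\ref{pr.collapse} with $a_0=b_{k-1}$, $K=k$ and $n$ large. We obtain an interval $I_k\subset I_{k-1}$ of length at most $2^{-k}$, a parameter $b_k\in\cm$ in its interior, and a noise level that we now call $\ep_k\le2^{-k}$, such that
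\[
\|h_{b_k}-h_{b_{k-1}}\|_1\le2^{-k}\qquad\text{and}\qquad d_*(\mu,\delta_{p(b_{k-1})})\le2^{-k}.
\]
The second inequality holds for every stationary measure $\mu$ of $(f_a,\theta)$ with $a\in I_k$ and $\theta\in\cn(k,\ep_k)$.

Let $a$ be the common point of the $I_k$, and let $f=f_a$. Since $\cn(K,\ep)\subset\cn(k,\ep)$ for $k\ge K$, and $p$ is continuous, the second item of the theorem holds.

The $h_{b_k}$ converge in $L^1$ to a probability density $h$. As $f_{b_k}\to f$ uniformly on $\sph$, the measure $\mu_f=h\area$ is $f$-invariant. All the postcritical sets are real, so Lemma~\ref{le.harnack} applies uniformly in the upper and lower half-planes. Also $h_{b_k}(\bar z)=h_{b_k}(z)$, by uniqueness. Hence $h$ is positive on $\CC\setminus\RR$, and $\mu_f$ is equivalent to $m$.

In particular almost every point is recurrent. A non-empty Fatou set would contain an open set of non-recurrent points, either in an attracting or parabolic basin or in a non-periodic preimage of a rotation domain. So the Julia set is $\sph$. Recurrence also excludes the second alternative in (F2), because $P(a)\subset\RR\cup\{\infty\}$. Thus $\mu_f$ is ergodic, and its exponent is positive by Lemma~\ref{le.entropy}. Since $b_0$ and $I_0$ were arbitrary, the proof is complete.\qed

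\section{Induced almost parabolic maps}\label{se.induced}

In this section we prove Theorem~\ref{th.induced}. We drop the index $a$ when no confusion can arise, and we put
\[
q=N+n,\qquad S=|\rho(a_0)|^{n/3},\qquad T_n=S^{19/10},\qquad\sigma=T_n^{-9/4},\qquad\ep_n=\sigma S^{-4}.
\]

\subsection{The return map}
Let $\psi=\lim_j\rho^j(g^j-p)$ be the Koenigs function of $g$. It is univalent on $\Omega$, real and increasing on $(-\infty,1)$, and analytic in $a$. It satisfies $\psi\circ g=\psi/\rho$, so $\psi\circ f=\rho\,\psi$ on the left half-plane. Also $\psi(p)=0<\psi(0)$.

Fix a small disc $D=B(0,r_0)$ whose closure meets $\Sigma$ only at $0$. We have $f^2(z)=1-a^{-1}z^4(1+O(z^2))$, and the orbit of $1$ under $f_{a_0}$ contains no critical point. So for $a$ near $a_0$ and $z\in D$,
\[
\Psi(z):=\psi(f^N(z))=c_0(a)+c_1(a)\,z^4\big(1+O(z^2)\big).
\]
Here $c_0$ and $c_1$ are real analytic, $c_1(a_0)\ne0$, and $c_0$ changes sign at $a_0$. Whenever $\rho^n\Psi(z)\in\psi(\Omega)$ we put
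\[
R(z)=\psi^{-1}(\rho^n\Psi(z)).
\]
Then $f^{N+i}(z)=g^{n-i}(R(z))$ for $0\le i\le n$. In particular $R(z)=f^q(z)$, and:
\begin{equation}\label{eq.near}
\text{if $z$ and $R(z)$ are $o(1)$, then $f^j(z)$ is within $o(1)$ of $\Sigma\setminus\{0\}$ for $0<j<q$,}
\end{equation}
as $n\to\infty$ and $a\to a_0$.

Since $\rho<0$, we may choose the parity of $n$ so that $\rho^nc_1<0$. Define $s<0$ by $\rho^nc_1s^3=\psi'(0)$. The function $c_0$ has a zero of finite order at $a_0$ and takes both signs nearby. So there is an interval of parameters, within distance $e^{-cn}$ of $a_0$, on which
\[
\rho^nc_0(a)=\psi(s\kappa)
\]
with $\kappa=\kappa(a)$ running continuously over $[0,1]$. On this interval $|\rho|^n\asymp S^3$ and $|s|\asymp1/S$, and
\[
\psi(R(z))=\psi(s\kappa)+\psi'(0)\,s^{-3}z^4\big(1+O(z^2)\big).
\]
In the coordinate $w=z/s$ the map $R$ becomes
\begin{equation}\label{eq.G}
G(w)=\kappa+w^4+O(1/S)\qquad(|w|\le4).
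\end{equation}
Let $Z=\{z\in D:\rho^n\Psi(z)\in\psi(D)\}$. It is the component of $f^{-q}(D)$ containing $0$, and $Z\subset B(0,CS^{-3/4})$. On $Z$ we have $G(w)-\kappa=w^4(1+O(r_0))$. So if $r_0$ is small,
\begin{equation}\label{eq.escape}
|G(w)|\ge2|w|\qquad\text{when $sw\in Z$ and $|w|\ge3/2$.}
\end{equation}

\subsection{The gate}
Let $w_0=4^{-1/3}$ and $\kappa_0=3w_0/4=0.47\ldots$ The polynomial $G_0(w)=\kappa_0+w^4$ has a parabolic fixed point at $w_0$, and $G_0(w)>w$ for all other real $w$. In the coordinate $u=6w_0^2(w-w_0)$ it reads $u+u^2+\frac49u^3+O(u^4)$.

For $\kappa$ near $\kappa_0$ and $n$ large, $G$ has two fixed points near $w_0$, real or complex conjugate. So there is a real affine coordinate $u$, close to the previous one, in which
\[
G(u)=u+(u^2+\delta)\,v(u),\qquad v(0)=1.
\]
Here $v$ is holomorphic near $0$ and real on the real axis, and $\delta$ is real and continuous in $a$. By \eqref{eq.G}, for fixed small $\eta>0$ and large $n$, the number $\delta$ is negative when $\kappa=\kappa_0-\eta$ and is at least $c>0$ when $\kappa=\kappa_0+\eta$. We choose $J_n$ to be an interval on which $\delta>0$ and
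\[
T=\pi/\sqrt\delta
\]
runs over $[T_n,2T_n]$, with the extreme values at the endpoints. The minimum of $G(w)-w$ over real $w$ near $w_0$ is both $O(\delta)$ and $\kappa-\kappa_0+O(1/S)$. Hence
\begin{equation}\label{eq.G0}
G=G_0+O(1/S)\qquad\text{on $|w|\le4$, for $a\in J_n$.}
\end{equation}

For $u\ne\pm i\sqrt\delta$ define $\Phi\in\CC/T\ZZ$ by
\[
u=-\sqrt\delta\cot(\sqrt\delta\,\Phi).
\]
Then
\begin{equation}\label{eq.Phi}
\frac{d\Phi}{du}=\frac1{u^2+\delta}=\frac{\sin^2(\sqrt\delta\,\Phi)}{\delta},
\qquad
\im\Phi=\frac1{2\sqrt\delta}\log\left|\frac{u+i\sqrt\delta}{u-i\sqrt\delta}\right| .
\end{equation}
Writing $d(\Phi)=\dist(\Phi,T\ZZ)$, we have, for an absolute constant $C_1$,
\begin{equation}\label{eq.pole}
|u|\le\frac{C_1}{d(\Phi)}\ \text{ if }|\im\Phi|\le T,
\qquad
|u|\ge\frac1{2d(\Phi)}\ \text{ if }d(\Phi)\le\frac T{10}.
\end{equation}
The addition formula for the tangent gives
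\[
\Phi(G(u))=\Phi(u)+k(u),\qquad
k(u)=\frac1{\sqrt\delta}\arctan\frac{\sqrt\delta\,v(u)}{1+u\,v(u)} .
\]
The function $k$ is real on the real axis. As $n\to\infty$ it converges uniformly near $0$ to a function of the form $1-\frac59u+O(u^2)$. Fix a small $r_1\le1/100$ such that, on $U=\{|u|<r_1\}$ and for large $n$, we have $|k-1|\le1/10$ and $-1\le\re k'\le-1/2$. Then
\begin{equation}\label{eq.drift}
-\im u\le\im k(u)\le-\tfrac12\im u\qquad\text{for $u\in U$ with $\im u\ge0$,}
\end{equation}
and symmetrically in the lower half of $U$.

\begin{Lemma}\label{le.gate}
Let $\tau(u)$ be the number of consecutive iterates $u,G(u),\dots$ that lie in $U$. Then
\[
\tau(u)\le CT\Big(1+\frac1{|u-i\sqrt\delta|}+\frac1{|u+i\sqrt\delta|}\Big).
\]
The orbit of $w=0$ spends between $0.8\,T$ and $1.2\,T$ consecutive iterates in $U$.
\end{Lemma}

\begin{proof}
In $U$, each iterate increases $\re\Phi$ by an amount in $[0.9,1.1]$. The orbit of $w=0$ is real. It enters $U$ with $\Phi=O(1)$ and leaves with $\Phi=T-O(1)$. This proves the second assertion.

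For the first, assume by symmetry that $\im u\ge0$ and $u\ne i\sqrt\delta$. While the orbit is in $U$ it stays in the closed upper half-plane, and $\im\Phi\ge0$ is non-increasing. Consider a block of $\lceil2T\rceil$ consecutive iterates in $U$. For one of them $\re\Phi$ is within $1$ of $T\ZZ$, and then \eqref{eq.pole} forces $\im\Phi\ge49$.

We claim that $\im\Phi$ drops by at least $c$ along the block. Suppose that it drops by less than $1$, so that it stays within $1$ of a height which is at least $49$. As a function of $\Phi$ in the upper half-plane, $\im u$ is positive, harmonic and $T$-periodic, with limit $\sqrt\delta$ at $i\infty$. Its integral over any horizontal period is therefore $T\sqrt\delta=\pi$. By Harnack's inequality the sum of $\im u$ over the block is at least $c$. The claim now follows from \eqref{eq.drift}.

So the number of complete blocks is at most $C\im\Phi(u)$. By \eqref{eq.Phi}, $\im\Phi(u)\le1/|u-i\sqrt\delta|$.
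\end{proof}

\subsection{Choice of the parameter}\label{ss.parameter}
Let $\zeta=\zeta(a)\asymp S^{-3/4}$ be the positive number in $D$ with $\Psi(-\zeta)=0$. On $[-\zeta,0]$ the map $R$ is increasing, $R(-\zeta)=p$, and $R(z)<z$. The last inequality follows from $\delta>0$, \eqref{eq.G0} and \eqref{eq.escape}. Extend $R|_{[-\zeta,0]}$ by the constant $p$ to the left of $-\zeta$. Let $x_i(a)$ be the $i$-th iterate of $0$ under this extension. It is continuous in $a$.

By Lemma~\ref{le.gate} and \eqref{eq.escape}, the first $i$ with $x_i\le-\zeta$ lies between $0.8\,T$ and $1.2\,T+O(n)$. Put $j=\lfloor3T_n/2\rfloor$. Then $x_j+\zeta$ is negative at the endpoint of $J_n$ where $T=T_n$, and positive at the other endpoint.

At a zero of $x_j+\zeta$ we have $x_i>-\zeta$ for $i<j$. So near such a zero $x_j=f^{jq}(0)$ is analytic in $a$, and at the zero $f^{jq+N}(0)=p$. This last equation cannot hold on an interval of parameters: it would persist up to $a=1$, where the orbit of $0$ is the cycle $\{0,\infty,1\}$. Hence the zeros are isolated, and $x_j+\zeta$ changes sign at one of them. Call it $a_n$. Since $\Psi$ changes sign at $-\zeta$, we get $a_n\in\cm$.

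The orbit of $0$ under $f_{a_n}$ passes through $x_1,\dots,x_j\in[-\zeta,0]$ and reaches $p$ after $N$ more iterates. By \eqref{eq.near}, item (1) of Theorem~\ref{th.induced} holds. Moreover,
\begin{equation}\label{eq.visits}
f_{a_n}^i(0)\in D\iff i\in\{0,q,\dots,jq\},\qquad\text{and}\qquad x_i\in Z\ \text{ for }i<j .
\end{equation}

\subsection{Metric estimates}
Here $a=a_n$ and $\mu=\mu_{a_n}$. Preimages under $R$ or $G$ are taken in $Z$. By invariance,
\begin{equation}\label{eq.balance}
\mu(A)=e(A)+\mu(R^{-1}A)\quad\text{for $A\subset D$,}\qquad\text{where }e(A)=\mu(f^{-q}(A)\setminus Z).
\end{equation}
The measure $e$ is the flow of mass entering $D$ from outside $Z$.

\begin{Lemma}\label{le.entry}
The density of $e$ is at most $C$ on $B(0,r_0/2)$.
\end{Lemma}

\begin{proof}
Let $V\ne Z$ be a component of $f^{-q}(D)$. If $V$ contained $f^i(0)$ for some $i\ge0$, then $f^{i+q}(0)\in D$, and \eqref{eq.visits} would give $f^i(0)\in Z$. So $V$ avoids $0$ and $P(a_n)$. If $f^q$ had a critical point in $V$, then $f^l(V)$ would contain $0$ for some $0<l<q$, since $0$ is the only preimage of $\infty$. This would give $f^{q-l}(0)\in D$, contrary to \eqref{eq.visits}.

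Thus the density of $e$ is a sum of functions $|\gamma'|^2\,h_{a_n}\circ\gamma$ as in Lemma~\ref{le.harnack}. Its logarithm has bounded gradient on $B(0,r_0/2)$, and its integral is at most $1$.
\end{proof}

\begin{Lemma}\label{le.mass}
We have $\mu(Z)\le CS^{-1/10}$, and $h_{a_n}\le C$ on $B(0,|s|/4)$.
\end{Lemma}

\begin{proof}
We work in the coordinate $w$, in which $e$ has density at most $CS^{-2}$. Let $Q=\{|w|\le2\}$ and $Q'=Q\setminus G^{-1}Q$. By \eqref{eq.escape}, $G^{-1}Q\subset\{|w|<3/2\}$. So $Q'$ contains the annulus $\{3/2\le|w|\le2\}$, and \eqref{eq.balance} gives
\[
\mu(Q')=e(Q)\le CS^{-2}.
\]
The postcritical points with $|w|\le4$ lie on the ray $[0.4,\infty)$. By Lemma~\ref{le.harnack},
\begin{equation}\label{eq.off}
\text{$\mu$ has density at most $CS^{-2}$ on each fixed compact subset of $Q\setminus[0.4,2]$.}
\end{equation}
In the coordinate $z$, this gives the second assertion.

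Next we show that every $x\in Q\setminus\{w_0\}$ has a neighbourhood in $Q$, independent of $n$, of measure $O(S^{-2})$.
\begin{itemize}
\item For $x\notin[0.4,2]$ this is \eqref{eq.off}.
\item For $x\in(w_0,2]$, all points of a neighbourhood enter $Q'$ within a bounded number of iterates of $G$. The bound follows from the invariance of $\mu$.
\item For $x\in[0.4,w_0)$, by \eqref{eq.balance} and \eqref{eq.G0} it is enough to know the bound at the points of $G_0^{-1}(x)$. At most one of them lies in $[0.4,2]$, and it is smaller than $x$. After finitely many repetitions none does, and \eqref{eq.off} applies.
\end{itemize}
By compactness, $\mu(Q\setminus U)\le CS^{-2}$.

Let $\lambda$ be the measure on $U$ given by $\lambda(A)=e(A)+\mu(G^{-1}(A)\setminus U)$. Only the two fixed points stay in $U$ forever, so iterating \eqref{eq.balance} gives $\mu(U)=\int\tau\,d\lambda$. The total mass of $\lambda$ is at most $CS^{-2}$. The preimages of $\{|u|<r_1/2\}$ outside $U$ lie near $iw_0$, $-w_0$ and $-iw_0$, where $G'$ is bounded away from zero. By \eqref{eq.off}, $\lambda$ has density at most $CS^{-2}$ on $\{|u|<r_1/2\}$. Lemma~\ref{le.gate} now gives
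\[
\mu(U)\le CTS^{-2}\le CS^{-1/10}.
\]

Finally, by \eqref{eq.escape}, each point of $Z$ outside $Q$ enters $Z\setminus R^{-1}Z$ within $O(n)$ iterates of $R$. That set has measure $e(Z)\le CS^{-3/2}$. So the part of $Z$ outside $Q$ has measure $O(nS^{-3/2})$.
\end{proof}

We deduce item (2) of Theorem~\ref{th.induced}. On $B(0,|s|/4)$ the density of $\mu$ is bounded. Outside this disc $\log(1/|z|)\le Cn$, and we use \eqref{eq.balance} and Lemma~\ref{le.entry}. For $r<r_0/2$ we obtain
\[
\int_{|z|<r}\log\frac1{|z|}\,d\mu\le C\int_{|z|<r}\log\frac1{|z|}\,d\area+Cn\,\mu(Z).
\]
The last term tends to zero, because $S$ grows exponentially with $n$.

\subsection{Random returns}
From now on $a$ is any parameter in $J_n$. Given $\mathbf X=(X_1,\dots,X_q)$ and $z_0=sw$, let $z_j=e^{X_j}(f(z_{j-1}))$, and put $G_{\mathbf X}(w)=z_q/s$.

\begin{Lemma}\label{le.noise}
Let $|w|\le2$ and $\|X_j\|\le\ep_n$ for all $j$. Then $z_0,\dots,z_q$ are within $o(1)$ of $\Sigma$, and
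\[
G_{\mathbf X}(w)=G(w)+\ell_w(\mathbf X)+O(\sigma^2),\qquad|\ell_w(\mathbf X)|\le C\sigma,
\]
where $\ell_w$ is linear. If the $X_j$ are independent with law $\theta\in\cn(K,\ep_n)$, then $\EE\,\ell_w=0$ and
\[
\EE\,|\im(b\,\ell_w)|^2\ge c\,|b|^2\sigma^2\quad\text{for all $b\in\CC$.}
\]
\end{Lemma}

\begin{proof}
Suppose only that $\|X_j\|\le S^{-4}$. As $N$ is fixed, $z_N=f^N(z_0)+O(S^{-4})$. For $0\le i<n$, the points $f^{N+i}(z_0)=g^{n-i}(R(z_0))$ lie in a fixed compact subset of the left half-plane, where $\psi\circ f=\rho\,\psi$. So the errors $e_i=|\psi(z_{N+i})-\psi(f^{N+i}(z_0))|$ satisfy
\[
e_{i+1}\le|\rho|\,e_i+CS^{-4}
\]
as long as they are small. By induction, $e_i\le CS^{-4}|\rho|^i\le C/S$ for $i\le n$. With \eqref{eq.near}, this shows that the orbit stays near $\Sigma$, and that $G_{\mathbf X}(w)$ is a bounded holomorphic function of $\mathbf X$ on this polydisc. For $\|X_j\|\le\ep_n$, the expansion follows from Cauchy's estimates applied to $t\mapsto G_{t\mathbf X}(w)$ on $|t|\le1/\sigma$.

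By (N2), $\ell_w$ is a sum of independent centred terms, one for each $X_j$. With $y=f^2(z_0)$, which is close to $1$, the term for $j=2$ is
\[
s^{-1}(f^{q-2})'(y)\,X_2(y),\qquad\text{and}\qquad|s^{-1}(f^{q-2})'(y)|\asymp S^4 .
\]
Since $e^X(y)=y+X(y)+O(\ep_n^2)$, condition (N3) shows that $X_2(y)$ has variance at least $c\,\ep_n^2$ in every real direction.
\end{proof}

We can now prove item (3). By Lemma~\ref{le.noise} and \eqref{eq.G0}, there is $C_2$ such that
\[
|G_{\mathbf X}(w)|\le G_0(|w|)+C_2/S\qquad\text{for }|w|\le1 .
\]
The function $G_0$ is increasing on $[0,1]$, and $G_0(w_0+t)=w_0+t+O(t^2)$. By induction, the $i$-th return of an $\ep_n$-orbit of $0$ satisfies $|w|\le w_0+2C_2i/S<1$ for $i\le n^2$, when $n$ is large. Item (3) follows from the first assertion of Lemma~\ref{le.noise}.

\subsection{Recirculation}
It remains to prove item (4). Put $h=2C_1/r_1$, with $C_1$ as in \eqref{eq.pole}, and let
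\[
\mathcal R=\{\Phi:\ |\im\Phi|\le T/10,\ d(\Phi)\ge h\}.
\]
On $\mathcal R$ we have $|u|\le r_1/2$.

The $G_0$-orbit of $0$ increases to $w_0$, so one of its points has $-1/(3h)<u<0$. Also $\Phi(u)\to-1/u$ locally uniformly on $u\ne0$, as $\delta\to0$. Hence there is $r_2>0$ such that, for large $n$, every $\ep_n$-orbit starting in $|w|\le r_2$ makes a fixed number of returns to $|w|\le1$ and arrives at a point $\Phi_0$ with
\[
2h\le\re\Phi_0\le C,\qquad|\im\Phi_0|\le1 .
\]
We take for $E_n$ a disc $B(0,c/S)$ contained in $\{|w|\le r_2\}$ for all $a\in J_n$.

Let $u_i$ and $\Phi_i$ be the coordinates of the subsequent returns of the Markov chain, and let $\iota$ be the first $i$ with $\Phi_i\notin\mathcal R$. By Lemma~\ref{le.noise}, the chain stays in any given neighbourhood of $\Sigma$ during these $\iota$ returns, if $n$ is large. Since
\[
S^{-2}\,T_n^{13/12}=S^{7/120}\longrightarrow\infty,
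\]
item (4) is a consequence of the next proposition.

\begin{Proposition}\label{pr.trap}
For large $n$ we have $\EE\,\iota\ge c\,T^{13/12}$.
\end{Proposition}

\begin{proof}
By \eqref{eq.Phi}, the first two derivatives of $\Phi$ with respect to $u$ are $O(T^2)$ and $O(T^3)$ where $|\im\Phi|\le T/5$. Recall that $\sigma\asymp T^{-9/4}$. For $i<\iota$, Lemma~\ref{le.noise} and Taylor's formula give
\[
\Phi_{i+1}=\Phi_i+k(u_i)+\eta_{i+1}+O(T^{-3/2}),\qquad|\eta_{i+1}|\le CT^{-1/4}.
\]
Here $\eta_{i+1}$ is the linear term $\ell_w$ multiplied by $d\Phi/dw$ at $G(u_i)$, so it has zero conditional mean. If $T/4\le\re\Phi(G(u_i))\le3T/4$, then $|d\Phi/du|\ge cT^2$ at that point. In that case the conditional variance of $\im\eta_{i+1}$ is at least $c\,T^{-1/2}$.

Consider the martingale $M_i=\sum_{l\le\min(i,\iota)}\im\eta_l$, and restrict to $i\le\min(\iota,T^{7/6})$. Each step increases $\re\Phi$ by an amount in $[0.8,1.2]$. By \eqref{eq.drift} and \eqref{eq.pole},
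\[
\sum_{l<i}|\im k(u_l)|\le\sum_{l<i}\frac{C_1}{\max\{h,\dist(\re\Phi_l,T\ZZ)\}}\le CT^{1/6}\log T .
\]
Therefore
\begin{equation}\label{eq.mart}
|\im\Phi_i-M_i|\le CT^{1/6}\log T,\qquad|M_i|\le CT^{11/12}.
\end{equation}
So $|\im\Phi_i|\le T/10$ throughout this range. The chain can only leave $\mathcal R$ at a time when $|\im\Phi_i|<h$ and $\re\Phi_i$ is within $h$ of $T\ZZ$.

\smallskip
\noindent\emph{The first crossing scatters the orbit.} Let $i_1=\lfloor T/2\rfloor$. For $i\le i_1$ we have $2h\le\re\Phi_i\le0.7\,T$, so $\iota>i_1$. The lower bound for the variance applies for $T/3\le i<i_1$, whence $\EE M_{i_1}^2\ge c\,T^{1/2}$. The bound on the increments and Burkholder's inequality give $\EE M_{i_1}^4\le CT$. By the Paley--Zygmund inequality there is $b>0$, independent of $n$, such that
\[
\PP\big(|M_{i_1}|\ge b\,T^{1/4}\big)\ge c .
\]

\smallskip
\noindent\emph{The orbit is slow to come back.} Condition on the chain up to the return $i_1$, and assume that $M_{i_1}\ge b\,T^{1/4}$. The case of the opposite sign is the same. Let $t=\lfloor T^{7/6}/2\rfloor$ and
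\[
\xi=\min\big(\{t\}\cup\{i\ge0:M_{i_1+i}\le b\,T^{1/4}/2\}\big).
\]
Since $T^{1/6}\log T=o(T^{1/4})$, \eqref{eq.mart} shows that $\iota\ge i_1+\xi$. Put $\Lambda=M_{i_1+\xi}-M_{i_1}$. By optional stopping,
\[
\EE\Lambda=0,\qquad\EE\Lambda^2\le CT^{-1/2}\,\EE\xi .
\]
If $\PP(\xi=t)\ge1/2$, then $\EE\xi\ge t/2\ge c\,T^{13/12}$. Otherwise, as $\Lambda\le-b\,T^{1/4}/2$ on $\{\xi<t\}$, we get $\EE(\Lambda\mathbf 1_{\xi=t})\ge b\,T^{1/4}/4$. The inequalities of Cauchy--Schwarz and Markov give
\[
\frac{b^2T^{1/2}}{16}\le\PP(\xi=t)\,\EE\Lambda^2\le\frac{CT^{-1/2}(\EE\xi)^2}{t}.
\]
Again $\EE\xi\ge c\,T^{13/12}$. Averaging over the conditioning proves the proposition.
\end{proof}

This completes the proof of Theorem~\ref{th.induced}.

\section{Applications}\label{se.applications}

Let $f$, $\mu_f$ and $(\ep_k)_k$ be as in Theorem~\ref{thA}, and let $p$ be the negative fixed point of $f$.

\subsection{Additive noise}
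A constant vector field $X=t$ generates the translation $z\mapsto z+t$. Let $t$ be a centred random variable in the unit disc, with a density bounded away from zero near the origin. The laws of $\ep t$ satisfy (N1)--(N3). The uniform distribution and a Gaussian conditioned to the unit disc are examples.

\begin{Corollary}
For every such $t$, the stationary measures of the chain $z_{j+1}=f(z_j)+\ep_kt_j$, where the $t_j$ are independent copies of $t$, converge to $\delta_p$ as $k\to\infty$.
\end{Corollary}

\subsection{Random rotations}
Additive noise vanishes at $\infty$. This plays no part in the instability, as the following isotropic model shows. The infinitesimal rotations of the sphere are the fields
\[
X=t+ibz+\bar tz^2,\qquad t\in\CC,\ b\in\RR .
\]
Let $\theta_\ep$ be the uniform distribution on the ball $4|t|^2+b^2\le\ep^2$, which is invariant under conjugation by rotations. Conditions (N1) and (N2) are clear. Condition (N3) holds because $X\mapsto e^X(y)$ is a submersion at $X=0$, uniformly in $y$.

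Rotations are isometries, so the Lyapunov exponent of a stationary measure $\mu$ is $\chi(\mu)=\int\log\|Df\|\,d\mu$.

\begin{Corollary}
Under random rotations, $\mu_{\ep_k}\to\delta_p$ and
\[
\limsup_{k\to\infty}\chi(\mu_{\ep_k})\le0<\chi(\mu_f).
\]
\end{Corollary}

\begin{proof}
Only the bound on the exponents needs proof. For small $\ep$ the transition probabilities have bounded densities, so a stationary measure $\mu$ has a bounded density $\varrho$ with respect to $m$. The density $\tilde\varrho$ of $f_*\mu$ satisfies $\tilde\varrho(f(z))\|Df(z)\|^2=\varrho(z)+\varrho(-z)$. Taking logarithms and integrating against $\mu$, we get
\[
\int\tilde\varrho\log\tilde\varrho\,dm=\int\varrho\log\varrho\,dm+H(\mu)-2\chi(\mu),
\]
with all terms finite. By stationarity, $\varrho$ is an average of rotated copies of $\tilde\varrho$. So $\int\varrho\log\varrho\,dm\le\int\tilde\varrho\log\tilde\varrho\,dm$ by Jensen's inequality, and hence $2\chi(\mu)\le H(\mu)$. By Lemma~\ref{le.entropy}, $\limsup_kH(\mu_{\ep_k})\le H(\delta_p)=0$.
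\end{proof}

\begin{thebibliography}{GPS90}

\bibitem[AA03]{AA03} J.~F. Alves and V.~Ara\'ujo, \emph{Random perturbations of nonuniformly expanding maps}, Ast\'erisque 286 (2003), 25--62.

\bibitem[AV02]{AV02} J.~F. Alves and M.~Viana, \emph{Statistical stability for robust classes of maps with non-uniform expansion}, Ergodic Theory Dynam. Systems 22 (2002), 1--32.

\bibitem[AVi13]{AVi13} J.~F. Alves and H.~Vilarinho, \emph{Strong stochastic stability for non-uniformly expanding maps}, Ergodic Theory Dynam. Systems 33 (2013), 647--692.

\bibitem[AT05]{AT05} V.~Ara\'ujo and A.~Tahzibi, \emph{Stochastic stability at the boundary of expanding maps}, Nonlinearity 18 (2005), 939--958.

\bibitem[BV96]{BV96} V.~Baladi and M.~Viana, \emph{Strong stochastic stability and rate of mixing for unimodal maps}, Ann. Sci. \'Ecole Norm. Sup. 29 (1996), 483--517.

\bibitem[BeV06]{BeV06} M.~Benedicks and M.~Viana, \emph{Random perturbations and statistical properties of H\'enon-like maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006), 713--752.

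\bibitem[BY92]{BY92} M.~Benedicks and L.-S. Young, \emph{Absolutely continuous invariant measures and random perturbations for certain one-dimensional maps}, Ergodic Theory Dynam. Systems 12 (1992), 13--37.

\bibitem[BK97]{BK97} M.~Blank and G.~Keller, \emph{Stochastic stability versus localization in one-dimensional chaotic dynamical systems}, Nonlinearity 10 (1997), 81--107.

\bibitem[DT23]{DT23} N.~Dobbs and M.~Todd, \emph{Free energy and equilibrium states for families of interval maps}, Mem. Amer. Math. Soc. 286 (2023).

\bibitem[Do94]{Do94} A.~Douady, \emph{Does a Julia set depend continuously on the polynomial?}, Proc. Sympos. Appl. Math. 49 (1994), 91--138.

\bibitem[FS91]{FS91} J.~E. Forn{\ae}ss and N.~Sibony, \emph{Random iterations of rational functions}, Ergodic Theory Dynam. Systems 11 (1991), 687--708.

\bibitem[GPS90]{GPS90} P.~Grzegorczyk, F.~Przytycki and W.~Szlenk, \emph{On iterations of Misiurewicz's rational maps on the Riemann sphere}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 53 (1990), 431--444.

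\bibitem[HM15]{HM15} D.~P. Herzog and J.~C. Mattingly, \emph{Noise-induced stabilization of planar flows I}, Electron. J. Probab. 20 (2015); arXiv:1404.0957.

\bibitem[HK90]{HK90} F.~Hofbauer and G.~Keller, \emph{Quadratic maps without asymptotic measure}, Comm. Math. Phys. 127 (1990), 319--337.

\bibitem[Ji]{Ji} H.~Ji, \emph{Stochastic stability of singular physical measures for unimodal maps}, arXiv:2612.48486.

\bibitem[KK86]{KK86} A.~Katok and Yu.~Kifer, \emph{Random perturbations of transformations of an interval}, J. Analyse Math. 47 (1986), 193--237.

\bibitem[Ki88]{Ki88} Yu.~Kifer, \emph{Random perturbations of dynamical systems}, Birkh\"auser, 1988.

\bibitem[Ly83]{Ly83} M.~Lyubich, \emph{Typical behavior of trajectories of the rational mapping of a sphere}, Dokl. Akad. Nauk SSSR 268 (1983), 29--32.

\bibitem[Mc94]{Mc94} C.~T. McMullen, \emph{Complex dynamics and renormalization}, Ann. of Math. Studies 135, Princeton Univ. Press, 1994.

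\bibitem[Pa00]{Pa00} J.~Palis, \emph{A global view of dynamics and a conjecture on the denseness of finitude of attractors}, Ast\'erisque 261 (2000), 335--347.

\bibitem[PR07]{PR07} F.~Przytycki and J.~Rivera-Letelier, \emph{Statistical properties of topological Collet--Eckmann maps}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 135--178.

\bibitem[Sh13]{Sh13} W.~Shen, \emph{On stochastic stability of non-uniformly expanding interval maps}, Proc. London Math. Soc. 107 (2013), 1091--1134.

\bibitem[SS14]{SS14} W.~Shen and S.~van Strien, \emph{Recent developments in interval dynamics}, Proceedings of the International Congress of Mathematicians, Seoul, 2014.

\bibitem[Ts92]{Ts92} M.~Tsujii, \emph{Small random perturbations of one-dimensional dynamical systems and Margulis--Pesin entropy formula}, Random Comput. Dynam. 1 (1992), 59--89.

\bibitem[Y86]{Y86} L.-S. Young, \emph{Stochastic stability of hyperbolic attractors}, Ergodic Theory Dynam. Systems 6 (1986), 311--319.

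\end{thebibliography}

\end{document}
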